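\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[toc,page]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pone}{\mathcal{P}_1}
\newcommand{\Wone}{\mathcal{W}_1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Hydrodynamic limit and long-time behavior of a non-local free boundary problem for barycentric Brownian bees}
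\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ branching Brownian particles in $\R^d$, where every birth is compensated by removing the particle furthest from the barycenter. Addario-Berry, Lin and Tendron analyzed this system for fixed $N$. Here we determine its behavior for large $N$, in every dimension and without symmetry assumptions. The limit is a mass conserving free boundary problem on a ball whose center and radius are both unknown. We prove that this problem has a unique solution for all compactly supported data and that the empirical measures converge to it. We further show that the center comes to rest, that the solution approaches a translate of a Dirichlet eigenfunction, and that the same profile is the limit of the stationary particle systems.

\medskip
{\bf Keywords.} non-local free boundary problem, obstacle problem, branching Brownian motion with selection, hydrodynamic limit
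\end{abstract}

\tableofcontents

\section{Introduction}

Branching particle systems in which selection keeps the population size fixed serve as simple models of evolution \cite{BDMM06}. For large populations they lead to free boundary problems in which conservation of mass determines the boundary. This paper deals with a system where selection acts relative to the center of mass of the population itself.

\medskip
In the Brownian bees model $N$ particles perform independent Brownian motions in $\R^d$ and branch at rate one. At each birth the particle furthest from the origin is removed. The limit $N\to\infty$ is described by
\begin{equation}\label{eq:fixed}
 \partial_tu=\tfrac12\Delta u+u\ \text{ in }B_{R(t)}(0),\qquad u=0\ \text{ outside }B_{R(t)}(0),\qquad \int u\,dx=1 .
\end{equation}
Berestycki, Brunet, Nolen and Penington \cite{BBNP21,BBNP22} established the well-posedness of \eqref{eq:fixed} and the hydrodynamic limit. They also showed that the solutions as $t\to\infty$, and the stationary particle systems as $N\to\infty$, converge to the probability density $\phi$ given by
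\begin{equation}\label{eq:phi}
 \tfrac12\Delta\phi+\phi=0\ \text{ in }B_{R_*}(0),\qquad \phi=0\ \text{ outside }B_{R_*}(0).
\end{equation}
Here $R_*$ is the radius for which the first Dirichlet eigenvalue of $-\frac12\Delta$ equals one. Their proofs use that the distances to the origin form a closed one-dimensional system with a comparison principle. The same structure underlies the results on the line in \cite{DFPS19,BBP19}. We refer to \cite{Atar} for an approach through weak solutions, to \cite{Mer26a,Mer26b} for rank-based and soft selection on the line, and to \cite{AMW26,AMS26} for density dependent selection.

\bigskip
We are interested in the \emph{barycentric} Brownian bees of Addario-Berry, Lin and Tendron \cite{ALT22}. The particles move and branch as before. At each birth one removes, among the $N+1$ particles, the one furthest from their barycenter. For fixed $N$ it is shown in \cite{ALT22} that the system seen from its barycenter is Harris recurrent and that the barycenter satisfies an invariance principle. As far as we know, the limit $N\to\infty$ has remained open, even for $d=1$. One expects the problem
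\begin{align}
 &\partial_tu=\tfrac12\Delta u+u\quad\text{in }B_{R(t)}(m(t)),\label{eq:p1}\\
 &u=0\quad\text{outside }B_{R(t)}(m(t)),\label{eq:p2}\\
 &\int u(t,x)\,dx=1,\label{eq:p3}\\
 &m(t)=\int x\,u(t,x)\,dx.\label{eq:p4}
\end{align}

The non-local condition \eqref{eq:p4} changes the problem considerably. The distances to the center no longer form a closed system. The feedback is also positive: a displacement of the ball removes mass at its rear side, and this displaces the barycenter further in the same direction. Moreover, the radius is defined only implicitly through \eqref{eq:p3}, and no regularity of it is known in advance.

\medskip
Our first result is well-posedness. The weak formulation is given in Definition \ref{def:sol}.

\begin{theorem}\label{thm:1}
For every compactly supported probability measure $u_0$ on $\R^d$, problem \eqref{eq:p1}-\eqref{eq:p4} has exactly one solution with initial data $u_0$. Its center $m$ is locally Lipschitz, its radius $R$ is locally bounded, and
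\begin{equation}\label{eq:rep}
 u(t,dx)=e^t\,\PP(X_t\in dx,\ \tau>t),\qquad \tau:=\inf\{s>0:|X_s-m(s)|\ge R(s)\},
\end{equation}
where $X$ is a Brownian motion with initial law $u_0$.
\end{theorem}

Let $\mu^N_t$ be the empirical measure of the particles and $\Wone$ the Wasserstein distance of order one.

\begin{theorem}\label{thm:2}
Let the initial configurations be deterministic. Suppose that $\mu_0^N$ converges weakly to a compactly supported $u_0$ and that $\sup_N\int|x|^2d\mu^N_0<\infty$. Then for all $T>0$
\[
 \sup_{0\le t\le T}\Wone\big(\mu^N_t,u(t)\big)\to0\quad\text{in probability as }N\to\infty .
\]
\end{theorem}

The next two theorems show that the positive feedback produces neither a persistent drift nor oscillations.

\begin{theorem}\label{thm:3}
For $u_0$ as in Theorem \ref{thm:1}, the center $m(t)$ stays in the convex hull of $\supp u_0$ and converges to a point $m_\infty$ as $t\to\infty$. Furthermore,
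\[
 \|u(t)-\phi(\cdot-m_\infty)\|_{L^1}\to0\qquad\text{and}\qquad R(t)\to R_* .
\]
\end{theorem}

\begin{theorem}\label{thm:4}
For each $N$ let $\pi_N$ be an invariant probability measure of the particle system seen from its barycenter. Then the empirical measure under $\pi_N$ converges to $\phi$ in $\Wone$, in probability as $N\to\infty$.
\end{theorem}

If $u_0$ is symmetric under $x\mapsto-x$, uniqueness forces $m\equiv0$ and we recover \eqref{eq:fixed}. We do not obtain rates of convergence, and we do not treat initial data with unbounded support.

\medskip
Our argument has parallels with the work of Logioti, Niethammer, R\"oger and Vel\'azquez \cite{LNRV22} on a mass conserving obstacle problem for cell polarization. The multiplier in their problem is an average over the support of the solution, and they control it by closing a loop. A bound on the multiplier keeps the obstacle problem nondegenerate. Nondegeneracy confines the support. Inserting this information into the average returns a strictly better bound. Their second tool is a one-sided $L^1$-estimate that rests on conservation of mass \cite{LNRV21}.

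We borrow this tool and the use of nondegeneracy to control the average $m$. The mass outside $B_r(m(t))$ solves a nondegenerate obstacle problem, in which $m$ enters only through a bounded drift. For two solutions, this controls the difference of the radii in $L^1$ in time. Conservation of mass reduces the difference of the solutions to a one-sided estimate. That estimate closes the loop with a factor less than one, provided the support expands more slowly than diffusively. The growth rate $\sqrt{t|\log t|}$ from \cite{EK79}, which appears in \cite{LNRV22}, is not sufficient here. We therefore prove a one-sided H\"older bound with exponent $3/5$. For Theorem \ref{thm:3} we close a second loop. If $m$ stays behind a moving hyperplane, then the solution is dominated by its mirror image up to an exponentially small error, and its average cannot reach the hyperplane.

Several other ingredients are classical. The $L^1$-stability of coincidence sets is treated in \cite{Ro87}. Counting intersections of solutions goes back to \cite{KPP37,Mat82}; see \cite{CCS22} for the regularity of the boundary in the related inverse first passage problem. The martingale argument in Appendix \ref{app:B} is in the spirit of \cite{Nov81}. Reflection was used to prove asymptotic symmetry of parabolic flows in \cite{HP94,CG96}.

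\bigskip
Section \ref{sec:prel} contains the notion of solution and the obstacle problem. In Section \ref{sec:supp} we estimate the support, and in Section \ref{sec:uniq} we prove uniqueness. Section \ref{sec:hydro} completes the proofs of Theorems \ref{thm:1} and \ref{thm:2}. Theorems \ref{thm:3} and \ref{thm:4} are proved in Sections \ref{sec:long} and \ref{sec:stat}.

\section{Preliminaries}\label{sec:prel}

\subsection{Assumptions and notations}

\begin{assumption}
Throughout, $d\ge1$ and $u_0$ is a probability measure on $\R^d$ with compact support.
\end{assumption}

Let $\Pone$ be the space of probability measures with finite first moment, equipped with $\Wone$. For $\mu\in\Pone$ we set
\[
 m[\mu]:=\int x\,d\mu,\qquad R[\mu]:=\sup_{x\in\supp\mu}|x-m[\mu]|,\qquad \Sigma[\mu]:=\int|x-m[\mu]|^2d\mu .
\]
Balls are open. We write $S_t$ for the semigroup generated by $\frac12\Delta$, $\|\cdot\|_1$ for the total variation norm, and $\hat s:=\min\{s,1\}$. Measures are identified with their densities.

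As in \cite{Atar}, we describe selection by a removal measure.

\begin{definition}\label{def:sol}
For $u\in C([0,\infty);\Pone)$ let $m(t):=m[u(t)]$, $R(t):=R[u(t)]$ and
\[
 \Omega:=\{(t,x):t>0,\ |x-m(t)|<R(t)\}.
\]
We call $u$ a solution of \eqref{eq:p1}-\eqref{eq:p4} with data $u_0$ if there is a measure $\beta=\beta_t(dx)\,dt$ with the following properties. Each $\beta_t$ is a probability measure, $\int_0^T\!\int|x|\,d\beta_t\,dt<\infty$ for all $T$, and
\begin{align}
 &\langle u(t),\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\big(\langle u(s),\tfrac12\Delta\varphi+\varphi\rangle-\langle\beta_s,\varphi\rangle\big)\,ds\quad\text{for all }\varphi\in C_c^\infty(\R^d),\label{eq:weak}\\
 &\beta(\Omega)=0.\label{eq:order}
\end{align}
\end{definition}

Since $u$ is continuous, $R$ is lower semicontinuous and $\Omega$ is open. By \eqref{eq:weak}, $\beta$ vanishes on every open subset of $(0,\infty)\times\R^d$ on which $u$ vanishes. Standard approximations of test functions give
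\begin{align}
 &u(t)=e^{t-s}S_{t-s}u(s)-\int_s^te^{t-q}S_{t-q}\beta_q\,dq\qquad(0\le s\le t),\label{eq:duh}\\
 &\dot m(t)=\int(m(t)-x)\,d\beta_t,\label{eq:mdot}
\end{align}
and $m$ is locally absolutely continuous. From \eqref{eq:duh} we obtain
\begin{equation}\label{eq:dom}
 u(t)\le e^{t-s}S_{t-s}u(s),\qquad \|u(t)-S_{t-s}u(s)\|_1\le2(e^{t-s}-1).
\end{equation}
In particular, with constants that depend only on $d$,
\begin{equation}\label{eq:dens}
 u(t,\cdot)\le C\hat t^{-d/2}\qquad\text{and}\qquad R(t)\ge c\,\hat t^{1/2}\qquad\text{for }t>0 .
\end{equation}

\subsection{Reformulation as an obstacle problem}

Let $\A:=\frac12\partial_r^2-\frac{d-1}{2r}\partial_r$.

\begin{lemma}\label{lem:rad}
Let $u$ be a solution and let $z:[0,\infty)\to\R^d$ be locally absolutely continuous. Define
\begin{gather*}
 V(t,r):=u(t)\big(\{|x-z(t)|\ge r\}\big),\qquad K(t,r):=\beta_t\big(\{|x-z(t)|\ge r\}\big),\\
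 J(t,r):=\int_{\partial B_r(z(t))}\dot z(t)\cdot\frac{x-z(t)}{r}\,u(t,x)\,dS .
\end{gather*}
Then $V$ is upper semicontinuous. For $t>0$ it is continuous, and locally Lipschitz in $r$. We have $|J|\le|\dot z|\,|\partial_rV|$ and
\begin{equation}\label{eq:rad}
 \partial_tV=\A V-J+V-K\quad\text{in }\mathcal D'((0,\infty)^2).
\end{equation}
\end{lemma}

\begin{proof}
The regularity follows from the continuity of $u$ and \eqref{eq:dens}, and $-\partial_rV=\int_{\partial B_r(z)}u\,dS$. For $\zeta\in C_c^\infty((0,\infty)^2)$ we test the equation with $\varphi(t,x)=\int_0^{|x-z(t)|}\zeta(t,r)\,dr$. Since $\langle u,\varphi\rangle=\int\zeta V\,dr$ and $\langle\beta_t,\varphi\rangle=\int\zeta K\,dr$, this gives \eqref{eq:rad}.
\end{proof}

Unless stated otherwise we take $z=m$. For $t>0$ we then have $\{V>0\}=\{r<R(t)\}$, and $K=1$ almost everywhere on this set by \eqref{eq:order}. Using $\partial_rV\le0$ and $K\le1$ we find
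\begin{align}
 \partial_tV&\le\tfrac12\partial_r^2V-\Big(|\dot m|+\frac{d-1}{2r}\Big)\partial_rV+V-1&&\text{in }\{V>0\},\label{eq:sub}\\
 \partial_tV&\ge\tfrac12\partial_r^2V+|\dot m|\,\partial_rV-1&&\text{in }(0,\infty)^2.\label{eq:sup}
\end{align}
The term $-1$ in \eqref{eq:sub} is the nondegeneracy that confines the support.

We use the weak maximum principle in the following form. Let $Z$ be upper semicontinuous on $[t_0,t_1]\times[r_0,\infty)$ and continuous for $t>t_0$, with $Z_+\to0$ uniformly as $r\to\infty$. Suppose that
\[
 \partial_tZ\le\tfrac12\partial_r^2Z+b(r)\partial_rZ+Z
\]
in the sense of distributions in the interior of $\{Z>0\}$, where $b$ is smooth on $(r_0,\infty)$. If $Z\le0$ on $\{t=t_0\}\cup\{r=r_0\}$, then $Z\le0$.

\section{Estimates on the support}\label{sec:supp}

In this section $u$ is an arbitrary solution.

\subsection{Growth of the radius}

\begin{lemma}\label{lem:bdd}
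For all $s,k\ge0$ we have
\[
 R(s+k)\le R(s)+2+\frac d2k+\int_s^{s+k}|\dot m|\,dt .
\]
In particular $R$ is locally bounded. If $R\le\bar R$ on $[0,T]$, then $|\dot m|\le\bar R$ almost everywhere in $(0,T)$.
\end{lemma}

\begin{proof}
We may assume $R(s)<\infty$. Let $\tilde V(k,r):=V\big(s+k,r+\int_s^{s+k}|\dot m|\big)$. By \eqref{eq:sub},
\[
 \partial_k\tilde V\le\tfrac12\partial_r^2\tilde V-\tfrac{d-1}2\partial_r\tilde V+\tilde V-1\quad\text{in }\{\tilde V>0,\ r>1\}.
\]
Let $y:=(R(s)+2+\frac d2k-r)_+$. Where $y<1$, the function $y^2$ satisfies the reverse inequality, with a difference of at least $y-y^2\ge0$. Since $\tilde V\le1$, this region contains $\{\tilde V>y^2\}$. Moreover $\tilde V\le y^2$ for $k=0$ and for $r=1$. The maximum principle gives $\tilde V\le y^2$, which is the first claim.

If $R\le\bar R$ on $[0,T]$, then $\beta$ vanishes on $\{0<t<T,\ |x-m(t)|>\bar R\}$. The bound on $\dot m$ follows from \eqref{eq:mdot}.
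\end{proof}

The next estimate is the main regularity result. What matters is that its exponent exceeds $1/2$.

\begin{proposition}\label{prop:growth}
Suppose that $R\le\bar R$ on $[0,T]$. There are constants $c,C>0$, depending only on $d$ and $\bar R$, such that
\begin{equation}\label{eq:growth}
 R(s+k)\le R(s)+C\hat s^{-1/6}k^{3/5}\qquad\text{for }s>0,\quad 0<k\le c\,\hat s^{5/3},\quad s+k\le T .
\end{equation}
\end{proposition}

\begin{proof}
We go back to an earlier time $s-h$ and compare $V$ with a very steep explicit solution that starts there.

\medskip
{\bf Step 1:} We construct the barriers. By \eqref{eq:dens} there is $c_0=c_0(d)\le1$ such that $r_0:=c_0\hat s^{1/2}$ satisfies $R(s)\ge2r_0$. We set
\[
 h:=\hat s^{1/3}k^{2/3},\qquad\kappa:=2\sqrt{\log(2/h)},\qquad b:=\bar R+\frac{d-1}{2r_0}+1\le C\hat s^{-1/2}.
\]
We have $h\le c^{2/3}\hat s^{13/9}$ and $\kappa\sqrt{2h}\le Ch^{9/20}$. For small $c$ it follows that
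\begin{equation}\label{eq:small}
 k\le h\le\hat s/2,\qquad h+\kappa\sqrt{2h}\le r_0\le1 .
\end{equation}
We use the time variable $q=t-(s-h)\in[0,h+k]$. Let $W$ be the function from Lemma \ref{lem:W}, and define
\begin{gather*}
 W^-(q,r):=W(q,r-a+bq),\qquad W^+(q,r):=W(q,r-a-h-bq),\\
 a:=R(s)+h+bh-\kappa\sqrt h .
\end{gather*}
Then $W^-\le W^+$ and $W^-(h,R(s))>0$. By \eqref{eq:small}, on the line $r=r_0$ we have $W^-\ge2$ for $q\le h$ and $W^+\ge2$ for $q\le h+k$.

Consider a point with $0<W(q,x)\le1$. It satisfies $x>-h$, so its distance to the free boundary $\kappa\sqrt q$ is at most one. Convexity yields $W\le-\partial_xW$ there. Hence
\begin{align*}
 \partial_qW^+&\ge\tfrac12\partial_r^2W^+-(b-1)\partial_rW^++W^+-1&&\text{in }\{W^+<1\},\\
 \partial_qW^-&=\tfrac12\partial_r^2W^-+b\,\partial_rW^--1&&\text{in }\{W^->0\}.
\end{align*}
We compare this with \eqref{eq:sub} and \eqref{eq:sup}, using $0\le V\le1$ and $|\dot m|\le\bar R$. For $r>r_0$, both $V-W^+$ and $W^--V$ satisfy the differential inequality of the maximum principle on the sets where they are positive.

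\medskip
{\bf Step 2:} We claim that $V\le W^+$ for $q=h$ and $r\ge r_0$. In $[0,h]\times[r_0,\infty)$ consider the sets
\[
 G^+:=\{V>W^+\},\qquad G^-:=\{V<W^-\}.
\]
They are bounded, disjoint and relatively open. The side $\{r=r_0\}$ is contained in $G^-$. We apply the maximum principle to $V-W^+$ or $W^--V$, multiplied by the indicator function of a connected component. This shows that every component of $G^+$ and of $G^-$ meets $\{q=0\}$.

On $\{q=0\}$ we have $G^+\subset\{W^+<1\}\subset\{r>a\}$ and $G^-\subset\{W^->0\}=\{r<a\}$. On $\{q=h\}$ we have $(h,R(s))\in G^-$, and every point $(h,r_1)\in G^+$ satisfies $r_1<R(s)$.

If such an $r_1$ existed, we could join $(h,r_1)$ to $\{q=0\}$ by a path in $G^+$, and $(h,R(s))$ to $\{q=0\}$ by a path in $G^-$. The endpoints of these paths are in opposite order on the two edges of the strip. The paths therefore intersect, which is impossible.

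\medskip
{\bf Step 3:} By the maximum principle, $V\le W^+$ persists for $h\le q\le h+k$. Thus
\[
 R(s+k)\le a+h+b(h+k)+\kappa\sqrt{h+k}\le R(s)+5bh+\frac{\kappa k}{\sqrt h}.
\]
Both $bh$ and $k/\sqrt h$ are bounded by $C\hat s^{-1/6}k^{2/3}$. Since $\kappa\le2\sqrt{\log(2/k)}\le Ck^{-1/15}$, we obtain \eqref{eq:growth}.
\end{proof}

\subsection{Killed Brownian motion}

We use a theorem of Rost \cite{Rost71} for the transient process $(t,X_t)$, whose potential kernel we denote by $\mathcal G$. It states the following. If $\mu,\nu$ are probability measures with $\nu\mathcal G\le\mu\mathcal G$, then there is a randomized stopping time at which the process started from $\mu$ has law $\nu$.

\begin{corollary}\label{cor:rep}
For almost all $t$, the measure $\beta_t$ is carried by $\partial B_{R(t)}(m(t))$. In particular $|\dot m|\le R$. The representation \eqref{eq:rep} holds, and $(\tau,X_\tau)$ has law $e^{-t}\beta_t(dx)\,dt$.
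\end{corollary}

\begin{proof}
By lower semicontinuity and \eqref{eq:growth}, $R$ is right-continuous on $(0,\infty)$. It therefore has at most countably many discontinuities. If $R$ is continuous at $t$ and $|x-m(t)|>R(t)$, then $u$, and hence $\beta$, vanishes near $(t,x)$. Together with \eqref{eq:order} this proves the first claim.

Let $\mu=\delta_0\otimes u_0$ and $\nu=e^{-t}\beta_t(dx)\,dt$. By \eqref{eq:duh}, $\mu\mathcal G-\nu\mathcal G=e^{-t}u(t,dx)\,dt\ge0$. Hence there is a randomized stopping time $\tau'$ such that $(\tau',X_{\tau'})$ has law $\nu$. The strong Markov property and \eqref{eq:duh} give
\[
 \PP(X_t\in\cdot\,,\ \tau'>t)=e^{-t}u(t).
\]

It remains to show that $\tau'=\tau$. From \eqref{eq:order} we get $\tau'\ge\tau$. For the converse let $\tau_\eps$ be the first time $t\ge\eps$ with $(t,X_t)\notin\Omega$. By \eqref{eq:growth}, the Lipschitz bound on $m$ and the law of the iterated logarithm, there are rational times $t>\tau_\eps$, arbitrarily close to $\tau_\eps$, with $|X_t-m(t)|>R(t)$. On the other hand, almost surely $|X_t-m(t)|\le R(t)$ for all rational $t<\tau'$. So $\tau'\le\tau_\eps$, and $\tau_\eps\searrow\tau$ as $\eps\searrow0$.
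\end{proof}

A particle that starts near the boundary has a small probability of survival.

\begin{lemma}\label{lem:surv}
Suppose that $R\le\bar R$ on $[0,T]$. Let $0<s<t\le T$, $\rho\ge0$ and $|x-m(s)|\ge R(s)-\rho$. The probability that a Brownian motion started from $x$ at time $s$ stays in $\Omega$ during $(s,t]$ is at most
\[
 C(d,\bar R)\,\rho\,\big((t-s)^{-1/2}+\hat s^{-5/6}\big).
\]
\end{lemma}

\begin{proof}
Choose a unit vector $\omega$ with $(x-m(s))\cdot\omega=|x-m(s)|$. By \eqref{eq:growth} and $|\dot m|\le\bar R$, a surviving path satisfies
\[
 (X_{s+l}-x)\cdot\omega<\rho+f(l),\qquad f(l):=C_1\hat s^{-1/6}l^{3/5},
\]
for $0<l\le k:=\min\{t-s,c_1\hat s^{5/3}\}$, provided $c_1$ is small. We have $\int_0^kf'(l)l^{-1/2}dl\le6C_1c_1^{1/10}$, which is at most $1/6$ for small $c_1$. By Lemma \ref{lem:curve} the probability is at most $5\rho k^{-1/2}$.
\end{proof}

\section{Uniqueness results}\label{sec:uniq}

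Let $u_1,u_2$ be solutions with the same initial data, and fix $T>0$. Constants in this section depend only on $d$ and on a ball that contains the supports of $u_1(t)$ and $u_2(t)$ for $t\le T$. We set
\[
 D(t):=\|u_1(t)-u_2(t)\|_1,\qquad\rho(t):=|R_1(t)-R_2(t)|+|m_1(t)-m_2(t)|.
\]
Clearly $|m_1-m_2|\le CD$. By \eqref{eq:dom}, $D(t)\to0$ as $t\searrow0$.

We first estimate the free boundaries in terms of the solutions. Both solutions are observed from the same center, so that the difference $\dot m_1-\dot m_2$ never appears.

\begin{lemma}\label{lem:L1}
For $t\le T$ we have $\int_0^t\rho\,ds\le C\int_0^tD\,ds$.
\end{lemma}

\begin{proof}
Let $V_i,K_i,J_i$ be the functions of Lemma \ref{lem:rad} for $u_i$, with $z=m_1$ in both cases. Set $Z:=V_2-V_1$. This function has bounded support in $r$, vanishes at $r=0$, and satisfies
\[
 \int_0^\infty\big(|Z|+|J_2-J_1|\big)\,dr\le CD .
\]
Kato's inequality applied to \eqref{eq:rad} gives
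\[
 \partial_t|Z|-\A|Z|+\sgn(Z)(K_2-K_1)\le|Z|+|J_2-J_1|.
\]
We test with $\psi(r)=\min\{r/\eta,1\}$, which satisfies $\frac12\psi''+(\frac{d-1}{2r}\psi)'\le0$ on $(0,\infty)$. This is admissible, because cutting off $\psi$ on $(0,2\eps)$ produces an error of at most $C\eta^{-1}\sup_{r\le2\eps}|Z|$, which tends to zero with $\eps$. Letting $\eta\to0$ we obtain
\begin{equation}\label{eq:kato}
 \int_0^t\!\int_0^\infty\sgn(Z)(K_2-K_1)\,dr\,ds\le C\int_0^tD\,ds .
\end{equation}

Let $\delta:=|m_1-m_2|$. By Corollary \ref{cor:rep}, the following holds at almost all times:
\begin{itemize}
\item $V_1>0$ and $K_1=1$ for $r<R_1$, while $V_1=K_1=0$ for $r>R_1$;
\item $V_2>0$ and $K_2=1$ for $r<R_2-\delta$, while $V_2=K_2=0$ for $r>R_2+\delta$.
\end{itemize}
Outside $[R_2-\delta,R_2+\delta]$ the integrand in \eqref{eq:kato} is therefore the indicator function of the interval between $R_1$ and $R_2$. Inside, it is at least $-1$. So the inner integral is at least $|R_1-R_2|-4\delta$, and the claim follows from $\delta\le CD$.
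\end{proof}

We now estimate the solutions in terms of the free boundaries, and close the loop.

\begin{proposition}\label{prop:uniq}
We have $u_1=u_2$.
\end{proposition}

\begin{proof}
{\bf Step 1:} We represent both solutions by \eqref{eq:rep}, with the same Brownian motion and with exit times $\tau_1,\tau_2$. Conservation of mass means that $\PP(\tau_1>t)=\PP(\tau_2>t)=e^{-t}$. Hence the events $\{\tau_1\le t<\tau_2\}$ and $\{\tau_2\le t<\tau_1\}$ have the same probability, and
\[
 D(t)\le2e^t\,\PP(\tau_1\le t<\tau_2).
\]
At time $s=\tau_1$ we have $|X_s-m_2(s)|\ge R_2(s)-\rho(s)$. Since $\tau_1$ has density $e^{-s}$, the strong Markov property and Lemma \ref{lem:surv} yield
\begin{equation}\label{eq:D}
 D(t)\le C\int_0^t\rho(s)\big((t-s)^{-1/2}+s^{-5/6}\big)\,ds\qquad\text{for }t\le\min\{T,1\}.
\end{equation}

{\bf Step 2:} For $t_*\le\min\{T,1\}$ let
\[
 \Theta:=\sup_{0<t\le t_*}\frac1t\int_0^t\rho\,ds<\infty .
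\]
An integration by parts gives $\int_0^t\rho(s)s^{-5/6}ds\le6\Theta t^{1/6}$ for $t\le t_*$. We insert \eqref{eq:D} into Lemma \ref{lem:L1} and find
\[
 \int_0^t\rho\,ds\le C\int_0^t\rho(s)\big(t^{1/2}+t\,s^{-5/6}\big)\,ds\le C\Theta\,t^{7/6}.
\]
Thus $\Theta\le Ct_*^{1/6}\Theta$. For small $t_*$ this forces $\Theta=0$, and $D=0$ on $[0,t_*]$ by \eqref{eq:D}. The constants do not change if we restart at $t_*$. Hence $D=0$ on $[0,T]$.
\end{proof}

\section{The hydrodynamic limit}\label{sec:hydro}

We break ties in the selection rule by the smallest index, and we give the index of the removed particle to the newborn one. Let $\beta^N:=\frac1N\sum_j\delta_{(t_j,y_j)}$, where $t_j$ are the branching times and $y_j$ are the positions of the removed particles. The times $t_j$ form a Poisson process of rate $N$. By It\^o's formula,
\begin{equation}\label{eq:ito}
 \langle\mu^N_t,\varphi\rangle=\langle\mu^N_0,\varphi\rangle+\int_0^t\langle\mu_s^N,\tfrac12\Delta\varphi+\varphi\rangle\,ds-\int_{[0,t]\times\R^d}\varphi\,d\beta^N+M^N_t .
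\end{equation}
Here $M^N$ is a local martingale with predictable quadratic variation $\frac1N\int_0^t\langle\mu^N_s,|\nabla\varphi|^2+\varphi^2\rangle\,ds$.

\begin{proof}[Proofs of Theorem \ref{thm:1} and Theorem \ref{thm:2}]
Let $\mu_0^N$ be as in Theorem \ref{thm:2}. Such a sequence exists for every $u_0$.

\medskip
{\bf Step 1:} We prove tightness. For $\varphi=1+|x|^2$, formula \eqref{eq:ito} shows that
\[
 e^{-(d+1)t}\langle\mu^N_t,\varphi\rangle+\int_{[0,t]\times\R^d}e^{-(d+1)s}\varphi\,d\beta^N
\]
is a nonnegative supermartingale. Hence $\sup_{t\le T}\langle\mu_t^N,\varphi\rangle$ and $\int_{[0,T]\times\R^d}\varphi\,d\beta^N$ are bounded in probability, uniformly in $N$. Sets of measures with bounded second moments are relatively compact in $\Pone$.

The time marginal of $\beta^N$ converges to Lebesgue measure, and $M^N\to0$ locally uniformly in probability for $\varphi\in C_c^\infty$. By \eqref{eq:ito}, the processes $\langle\mu^N_\cdot,\varphi\rangle$ are thus tight and have continuous limits. By the criterion of \cite{Jak86}, $(\mu^N,\beta^N)$ is tight, and the limits of $\mu^N$ are continuous in $\Pone$.

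Along a subsequence we may assume that the convergence holds almost surely, and that the second moments above are almost surely bounded. The limit $(u,\beta)$ has all properties of Definition \ref{def:sol}, except possibly \eqref{eq:order}.

\medskip
{\bf Step 2:} We verify \eqref{eq:order}. The barycenter of the $N+1$ particles at a branching time $t$ differs from $m[\mu^N_{t-}]$ by at most $N^{-1/2}\Sigma[\mu^N_{t-}]^{1/2}$, and this tends to zero.

Let $(t_0,x_0)\in\Omega$. There are $y_0\in\supp u(t_0)$ and $\eps>0$ with
\[
 |y_0-m(t_0)|>|x_0-m(t_0)|+4\eps .
\]
For $t$ in a neighborhood of $t_0$ and for large $N$, there is a particle in $B_\eps(y_0)$, and the barycenter used for selection lies in $B_\eps(m(t_0))$. No particle in $B_\eps(x_0)$ is removed at such times. Therefore $\beta$ vanishes near $(t_0,x_0)$, and $\beta(\Omega)=0$.

\medskip
{\bf Step 3:} Every limit point is thus almost surely a solution, which proves existence. By Proposition \ref{prop:uniq} the limit is unique and deterministic. Hence the whole sequence converges in probability, and the convergence is locally uniform in time because the limit is continuous. The other claims of Theorem \ref{thm:1} are contained in Lemma \ref{lem:bdd} and Corollary \ref{cor:rep}.
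\end{proof}

\section{Long-time behavior}\label{sec:long}

\subsection{A uniform bound on the radius}

\begin{lemma}\label{lem:unif}
We have $\bar R:=\sup_{t\ge0}R(t)<\infty$.
\end{lemma}

\begin{proof}
Let $\Sigma(t):=\Sigma[u(t)]$. By \eqref{eq:weak} and Corollary \ref{cor:rep},
\begin{equation}\label{eq:var}
 \dot\Sigma=d+\Sigma-R^2 .
\end{equation}
By \eqref{eq:dom} and Lemma \ref{lem:shell} there is $\eta>0$ such that, for $t\ge1$, every spherical shell of width $\eta$ has $u(t)$-mass at most $1/2$. Any compactly supported $\mu$ with this property satisfies
\begin{equation}\label{eq:gap}
 R[\mu]^2-\Sigma[\mu]\ge R[\mu]\int\big(R[\mu]-|x-m[\mu]|\big)\,d\mu\ge\frac\eta2R[\mu].
\end{equation}
Hence $\dot\Sigma\le d-\frac\eta2\sqrt\Sigma$ for $t\ge1$, and $\Sigma$ is bounded. By \eqref{eq:var}, $\int_{t-1}^tR^2$ is bounded as well. We now apply Lemma \ref{lem:bdd}, starting from a time $s\in[t-1,t]$ at which $R^2$ is at most its average, and use $|\dot m|\le R$.
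\end{proof}

\subsection{Reflection at moving hyperplanes}

Fix a unit vector $\omega$, times $0\le t_0<t$, and an affine function $\ell$ with slope $c\ge0$. Suppose that
\begin{equation}\label{eq:behind}
 m(s)\cdot\omega\le\ell(s)\qquad\text{for all }s\in[t_0,t].
\end{equation}
We set $\xi_s:=X_s\cdot\omega-\ell(s)$ and $\QQ:=\PP(\,\cdot\mid\tau>t)$. Let $E$ be the event that $\xi$ has a zero in $[t_0,t]$. We denote by $x^*$ the mirror image of $x$ with respect to $\{x\cdot\omega=\ell(t)\}$.

\begin{lemma}\label{lem:refl}
For every Borel function $\varphi\ge0$ that vanishes on $\{x\cdot\omega\le\ell(t)\}$,
\begin{equation}\label{eq:refl}
 \E_\QQ\big[\varphi(X_t)e^{2c\xi_t};E\big]\le\E_\QQ\big[\varphi(X_t^*);E\big].
\end{equation}
If $t_0>0$, then with $\gamma:=\pi^2/(18\bar R^2)$,
\begin{equation}\label{eq:nohit}
 \QQ(E^c,\ \xi_t>0)\le2e^{-\gamma(t-t_0)}.
\end{equation}
\end{lemma}

\begin{proof}
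Let $\tilde\PP$ be the law under which $X$ has drift $c\,\omega$ on $[t_0,t]$. Then $\xi$ is a Brownian motion without drift under $\tilde\PP$, and $d\PP/d\tilde\PP$ is a constant multiple of $e^{-c(\xi_t-\xi_{t_0})}$. By \eqref{eq:behind} we have the following geometric fact. If a point lies ahead of a hyperplane $\{\xi=\lambda\}$ with $\lambda\ge0$, then its mirror image is at least as close to $m(s)$ as the point itself.

\medskip
{\bf Step 1:} On $E$, change the sign of $\xi$ after its last zero in $[t_0,t]$. This transformation preserves $\tilde\PP$. It maps a surviving path with $\xi_t>0$ to a surviving path that ends at $X_t^*$, and it multiplies the density $d\PP/d\tilde\PP$ by $e^{2c\xi_t}$. This proves \eqref{eq:refl}.

\medskip
{\bf Step 2:} For $s\in[t_0,t)$ let
\[
 H(s,x):=\tilde\E_{s,x}\big[e^{-c\xi_t};\ \text{the path stays in }\Omega\text{ during }[s,t]\big].
\]
In $\Omega$ this function is smooth and solves the backward equation for $\tilde\PP$.

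Take two starting points that are mirror images with respect to $\{\xi=\lambda\}$, where $\lambda\ge0$. Couple the paths by reflection until they meet. The rear path survives whenever the front path does, and its value of $\xi_t$ is not larger. Hence $\partial_\omega H\le0$ where $\xi>0$.

In $\Omega$ we have $\xi<\bar R$. For $0\le\xi\le\bar R$ the function
\[
 \psi(s,\xi):=e^{\gamma(s-t_0)}\sin\Big(\frac\pi6+\frac{\pi\xi}{3\bar R}\Big)
\]
satisfies $\partial_s\psi+\frac12\partial_\xi^2\psi=0$ and $\partial_\xi\psi\ge0$, and the sine lies in $[\frac12,1]$. By It\^o's formula, $H(s,X_s)\psi(s,\xi_s)$ has drift $\partial_\omega H\,\partial_\xi\psi\le0$ until the path leaves $\Omega\cap\{\xi>0\}$. Fatou's lemma gives
\[
 \tfrac12e^{\gamma(t-t_0)}\,\tilde\E_{t_0,x}\big[e^{-c\xi_t};\ \text{the path stays in }\Omega\cap\{\xi>0\}\big]\le H(t_0,x).
\]
We multiply by $e^{c\xi_{t_0}}$ and integrate with respect to $u(t_0,dx)$. This yields \eqref{eq:nohit}.
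\end{proof}

We now insert these estimates into the average \eqref{eq:p4}.

\begin{proposition}\label{prop:stab}
The center stays in the convex hull of $\supp u_0$. Moreover, there are numbers $\eps_T$ with $\eps_T\to0$ as $T\to\infty$ such that, for all large $T$, all unit vectors $\omega$ and all $t\ge t_0\ge1$,
\begin{equation}\label{eq:stab}
 m(t)\cdot\omega\le\max_{s\in[t_0,t_0+T]}m(s)\cdot\omega+\eps_T .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1:} Suppose that \eqref{eq:behind} holds with equality at $s=t$. Then $\E_\QQ\xi_t^+=\E_\QQ\xi_t^-$. We take $\varphi=(x\cdot\omega-\ell(t))_+$ in \eqref{eq:refl} and use $e^{2c\xi}\ge1+2c\xi$. This gives
\[
 2c\,\E_\QQ[(\xi_t^+)^2;E]\le\E_\QQ[\xi_t^+;E^c],
\]
and therefore
\begin{equation}\label{eq:touch}
 2c\,\E_\QQ(\xi_t^+)^2\le(\bar R+2c\bar R^2)\,\QQ(E^c,\ \xi_t>0).
\end{equation}
Since $u(t)$ has a density, $\E_\QQ\xi_t^+=\frac12\E_\QQ|\xi_t|>0$. For $t\ge1$ this quantity is bounded below by a positive constant, because \eqref{eq:dom} bounds the density of $\xi_t$.

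\medskip
{\bf Step 2:} Let $t_0=0$ and $\ell(s)=\max_{\supp u_0}x\cdot\omega+\eps(1+s)$. Then $\xi_0<0$, so the right-hand side of \eqref{eq:touch} vanishes. Hence $m\cdot\omega$ cannot reach $\ell$ for a first time. Letting $\eps\to0$ proves the first claim.

\medskip
{\bf Step 3:} For $t_0\ge1$ and $c\le1$, the estimates \eqref{eq:touch} and \eqref{eq:nohit} show that equality at $s=t$ in \eqref{eq:behind} implies
\begin{equation}\label{eq:slope}
 c\le C_2e^{-\gamma(t-t_0)},
\end{equation}
where $C_2$ depends only on $\bar R$. Let $T$ be so large that $2C_2e^{-\gamma T}\le1$. Define a concave function $G$ by
\[
 G(t_0)=0,\qquad G'(s)=2C_2e^{-\gamma\max\{s-t_0,T\}} .
\]
Then $0\le G\le\eps_T:=2C_2(T+1/\gamma)e^{-\gamma T}$.

Suppose that the maximum of $m\cdot\omega-G$ over $[t_0,t]$ is attained at some $t'>t_0+T$. By concavity of $G$, the function $m\cdot\omega$ lies on $[t_0,t']$ below the line through $(t',m(t')\cdot\omega)$ with slope $G'(t')$. This contradicts \eqref{eq:slope}. So the maximum is attained in $[t_0,t_0+T]$, and \eqref{eq:stab} follows.
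\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Lemma \ref{lem:unif} and Proposition \ref{prop:stab}, all measures $u(t)$ and $\beta_t$ are supported in one compact set. By \eqref{eq:weak}, $u$ is uniformly continuous in $\Pone$. Given $t_n\to\infty$, the translates $u(t_n+\cdot)$ and their removal measures therefore converge along a subsequence. The argument of Step 2 in Section \ref{sec:hydro} shows that the limit $v$ satisfies \eqref{eq:order}. Thus $v$ is a solution on the whole time axis, with radius at most $\bar R$. We denote its center by $m_v$ and its domain by $\Omega_v$.

\medskip
{\bf Step 1:} Let $\lambda\ge m_v(s)\cdot\omega$ for all $s\le t$, and let $x^*$ be the mirror image of $x$ with respect to $\{x\cdot\omega=\lambda\}$. We apply Lemma \ref{lem:refl} to $v$ with $c=0$ and let $t_0\to-\infty$. This gives
\begin{equation}\label{eq:mirror}
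 v(t,x)\le v(t,x^*)\quad\text{for almost all $x$ with }x\cdot\omega>\lambda .
\end{equation}

{\bf Step 2:} Assume that $m_v(s)\cdot\omega\le\lambda=m_v(0)\cdot\omega$ for all $s\le0$. We show that equality holds for all $s\le0$.

Let $\Pi:=\{x\cdot\omega<\lambda\}$ and $z(s,x):=(v(s,x)-v(s,x^*))\one_\Pi(x)$. By \eqref{eq:mirror} we have $z\ge0$. Furthermore,
\[
 \lambda-m_v(s)\cdot\omega=\int(\lambda-x\cdot\omega)\,z(s,x)\,dx,
\]
so $z(0)=0$. Fix $s<0$, and let $\mathcal K$ be the transition operator from time $s$ to time $0$ of Brownian motion killed on leaving $\Omega_v\cap(\R\times\Pi)$. We split the representation of $v(0)$ according to whether the path meets the hyperplane during $[s,0]$.
\begin{itemize}
\item By \eqref{eq:refl}, the paths that meet the hyperplane give a nonnegative contribution to $z(0)$.
\item The paths that stay in $\Pi$ contribute $e^{|s|}\mathcal K(v(s)\one_\Pi)$.
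\item If a path survives on the other side, its mirror image survives in $\Pi$. These paths therefore subtract at most $e^{|s|}\mathcal K(v(s,\cdot^*)\one_\Pi)$.
\end{itemize}
Hence $0=z(0)\ge e^{|s|}\mathcal Kz(s)$.

The set $\Omega_v$ is open, its time slices are convex, and by \eqref{eq:dens} it contains a tube of fixed radius around $m_v$. Every point of its slice at time $s$ that lies in $\Pi$ can thus be joined to time $0$ by a continuous path in $\Omega_v\cap(\R\times\Pi)$. The survival probability from such a point is positive. We conclude that $z(s)=0$, and so $m_v(s)\cdot\omega=\lambda$.

\medskip
{\bf Step 3:} We prove that $m$ converges. Let $\lambda:=\limsup_{t\to\infty}m(t)\cdot\omega$ and choose $t_n\to\infty$ with $m(t_n)\cdot\omega\to\lambda$. Step 2 applies to the corresponding limit $v$. Hence, for every $T$, we have $m\cdot\omega\to\lambda$ uniformly on $[t_n-T,t_n]$. Estimate \eqref{eq:stab} for the direction $-\omega$ now gives
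\[
 \liminf_{t\to\infty}m(t)\cdot\omega\ge\lambda-\eps_T .
\]
Since $T$ and $\omega$ are arbitrary, $m_\infty=\lim_{t\to\infty} m(t)$ exists. After a translation we may assume $m_\infty=0$.

\medskip
{\bf Step 4:} We identify the limits. Every limit $v$ now has center $0$. By \eqref{eq:mirror}, which holds for all $\omega$ and all $\lambda\ge0$, it is radially symmetric and radially nonincreasing. The function $U(t,r):=v(t)(B_r(0))$ therefore satisfies
\[
 \min\{1,(r/\bar R)^d\}\le U\le Cr^d .
\]
By \eqref{eq:rad} we have $\partial_tU\le\A U+U$, with equality in $\{U<1\}$.

For $\varrho>0$ let $\Phi_\varrho(r):=\int_{B_{rR_*/\varrho}(0)}\phi\,dx$. This function is $C^{1,1}$ and equals one for $r\ge\varrho$. For $r<\varrho$ it satisfies $\A\Phi_\varrho=-(R_*/\varrho)^2\Phi_\varrho$. Since $\phi$ is radially decreasing,
\[
 0\le r\Phi_\varrho'\le d\,\Phi_\varrho,\qquad\min\{1,(r/\varrho)^d\}\le\Phi_\varrho\le C(r/\varrho)^d .
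\]
We choose $\varrho(t)^2=R_*^2+(\varrho_0^2-R_*^2)e^{-2(t-t_0)/d}$ and compute
\[
 (\partial_t-\A-1)\Phi_{\varrho(t)}=\Big(1-\frac{R_*^2}{\varrho^2}\Big)\Big(\frac rd\Phi_\varrho'-\Phi_\varrho\Big)\qquad\text{for }r<\varrho(t).
\]
For $r>\varrho(t)$ the left-hand side equals $-1$.

If $\varrho_0$ is large, then $\Phi_{\varrho(t)}$ is a subsolution everywhere, and it lies below $U$ at time $t_0$. If $\varrho_0$ is small, it is a supersolution in $\{\Phi_{\varrho(t)}<1\}$, and it lies above $U$ at time $t_0$. Both choices of $\varrho_0$ are independent of $t_0$. The maximum principle preserves the two inequalities. Letting $t_0\to-\infty$ we get $U=\Phi_{R_*}$, that is, $v=\phi$.

\medskip
{\bf Step 5:} We have shown that $u(t)\to\phi$ weakly. Hence $S_ku(t-k)\to S_k\phi$ in $L^1$ for each $k>0$. With \eqref{eq:dom} and $k\to0$ we obtain $u(t)\to\phi$ in $L^1$.

Weak convergence also gives $\liminf_{t\to\infty}R(t)\ge R_*$. Since $\phi$ is a stationary solution, \eqref{eq:var} shows that $\Sigma(t)\to\Sigma[\phi]=R_*^2-d$. Using \eqref{eq:var} again, we find $\frac1k\int_{t-k}^tR^2\,ds\to R_*^2$ for each $k>0$. By \eqref{eq:growth} it follows that $\limsup_{t\to\infty}R(t)\le R_*+Ck^{3/5}$ for small $k$. Hence $R(t)\to R_*$.
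\end{proof}

\section{The stationary particle system}\label{sec:stat}

We write $R$ and $\Sigma$ for the radius and the variance of the empirical measure of a configuration $(x_1,\dots,x_N)$.

\begin{lemma}\label{lem:tight}
We have $\lim_{L\to\infty}\limsup_{N\to\infty}\pi_N(R>L)=0$.
\end{lemma}

\begin{proof}
{\bf Step 1:} Let $\bar x$ be the barycenter. When particle $i$ branches, the sum of the squared distances to the barycenter increases by $\frac N{N+1}|x_i-\bar x|^2$, and the barycenter moves by at most $\frac R{N+1}$. The removed particle thus has distance at least $\frac N{N+1}R$ from the new barycenter. Its removal lowers the sum by $\frac{N+1}N$ times the square of this distance, hence by at least $\frac N{N+1}R^2$. The generator $\mathcal L$ of the system therefore satisfies
\[
 \mathcal L\Sigma\le d-F,\qquad F:=\tfrac12(R^2-\Sigma)\ge0 .
\]
For every initial configuration $\mathbf x$ and every $L>0$ this gives
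\[
 \frac1t\,\E_{\mathbf x}\int_0^t\min\{F,L\}\,ds\le\min\Big\{L,\ d+\frac{\Sigma(\mathbf x)}t\Big\}.
\]
We integrate with respect to $\pi_N$, and let first $t\to\infty$ and then $L\to\infty$. We obtain
\begin{equation}\label{eq:lyap}
 \int(R^2-\Sigma)\,d\pi_N\le2d .
\end{equation}

{\bf Step 2:} We run the system for time $1/8$, with driving Brownian motions $B^i$. Each branching event relocates at most one index. So, for every Borel set $A$,
\[
 \mu^N_{1/8}(A)\le\frac1N\sum_{i=1}^N\one_A\big(x_i+B^i_{1/8}\big)+\frac1N\#\{j:t_j\le1/8\}.
\]
The last term converges to $1/8$ in probability. By Lemma \ref{lem:shell} there is $\eta>0$ such that the first term has expectation at most $1/8$ for all shells $A$ of width $\eta$.

These shells form a Vapnik--Chervonenkis class. The uniform law of large numbers \cite{VC71}, whose proof by symmetrization applies to independent samples with different laws, shows that the first term deviates from its expectation by $o(1)$ in probability. This holds uniformly in $A$ and in $x_1,\dots,x_N$.

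By invariance, with $\pi_N$-probability tending to one, no shell of width $\eta$ contains more than half of the particles. On this event \eqref{eq:gap} holds. With \eqref{eq:lyap} we conclude that $\pi_N(R>L)\le\frac{4d}{\eta L}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
We start the system from $\pi_N$. By Lemma \ref{lem:tight} and Skorokhod's representation theorem, every subsequence has a further subsequence along which $\mu_0^N$ and $R[\mu^N_0]$ converge almost surely. The limit $u_0$ of $\mu^N_0$ is random, and almost surely it has compact support and barycenter $0$.

We apply Theorem \ref{thm:2} conditionally on the initial configurations. For each $t$, the centered version of $\mu^N_t$ converges to the centered version of the solution $u(t)$ with data $u_0$. By invariance, the latter has the same law as $u_0$. By Theorem \ref{thm:3} it converges almost surely to $\phi$ as $t\to\infty$. Hence $u_0=\phi$ almost surely.
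\end{proof}

\begin{appendices}

\section{On a self-similar solution of the obstacle problem}

\begin{lemma}\label{lem:W}
Let $0<h\le1$ and $\kappa=2\sqrt{\log(2/h)}$. There is a continuous function $W:[0,\infty)\times\R\to[0,\infty)$, which is $C^1$ for $q>0$, with the following properties.
\begin{enumerate}
\item $W(q,\cdot)$ is convex and nonincreasing, and it is positive exactly on $(-\infty,\kappa\sqrt q)$.
\item $\partial_qW=\frac12\partial_x^2W-\one_{\{W>0\}}$ in the sense of distributions.
\item $W(q,x)\ge2$ for $x\le-h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=0$ on $[\kappa,\infty)$. For $y<\kappa$ define $w$ by $w(\kappa)=w'(\kappa)=0$ and
\[
 w''(y)=2+2\kappa\int_y^\kappa e^{(\kappa^2-\zeta^2)/2}\,d\zeta .
\]
On $(-\infty,\kappa)$ the function $w''+yw'-2w-2$ has second derivative $w''''+yw'''=0$. It vanishes at $\kappa$ together with its first derivative, and hence it vanishes identically.

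Therefore $W(q,x):=q\,w(x/\sqrt q)$ has the first two properties. It extends continuously to $q=0$ by $\frac12w''(-\infty)x_-^2$. For $y\le0$ we have $w''(y)\ge e^{\kappa^2/2}=4/h^2$, because $\kappa\ge1$. Thus $W(q,x)\ge2x^2/h^2$ for $x\le0$.
\end{proof}

\section{Two estimates for Brownian motion}\label{app:B}

\begin{lemma}\label{lem:curve}
Let $B$ be a real Brownian motion with $B_0=0$. Let $f$ be nondecreasing and absolutely continuous on $[0,k]$, with $f(0)=0$ and $\int_0^kf'(l)l^{-1/2}dl\le1/6$. Then for all $\rho\ge0$
\[
 \PP\big(B_l<\rho+f(l)\text{ for all }l\in(0,k]\big)\le5\rho k^{-1/2}.
\]
\end{lemma}

\begin{proof}
By monotonicity in $\rho$ we may assume $\rho>0$. Let $Y_l:=\rho+f(l)-B_l$, let $\sigma$ be its first zero, and set $p(l):=\PP(\sigma>l)$. Optional stopping gives
\[
 \E[Y_l^+;\sigma>l]=\rho+\int_0^lf'p .
\]
Both $Y_l^+$ and $\one_{\{\sigma>l\}}$ are nonincreasing functions of the increments of $B$. By Harris' inequality the left-hand side is at least $p(l)\,\E Y_l^+\ge p(l)\sqrt{l/2\pi}$. The finite number $M:=\sup_{l\le k}\sqrt l\,p(l)$ thus satisfies $M/\sqrt{2\pi}\le\rho+M/6$. Hence $M\le5\rho$.
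\end{proof}

\begin{lemma}\label{lem:shell}
Let $A=\{x:a\le|x-z|\le a+\eta\}$ with $z\in\R^d$, $a\in\R$ and $\eta>0$. Then $S_t\mu(A)\le d^{3/2}\eta\,t^{-1/2}$ for every probability measure $\mu$.
\end{lemma}

\begin{proof}
We may assume $z=0$ and that $\mu$ is a Dirac mass. The sets $A_i:=A\cap\{|x_i|\ge|x|/\sqrt d\}$, $i=1,\dots,d$, cover $A$. On a line parallel to the $i$-th axis, the condition $|x_i|\ge|x|/\sqrt d$ defines at most two half-lines. On each of them $|x|$ is monotone, with slope at least $1/\sqrt d$ in absolute value. So the line meets $A_i$ in a set of length at most $2\sqrt d\,\eta$. Fubini's theorem gives $S_t\mu(A_i)\le2\sqrt d\,\eta\,(2\pi t)^{-1/2}$, and we sum over $i$.
\end{proof}

\end{appendices}

\end{document}
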